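\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\wgd}{w.gl.dim}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem*{MainEx}{Main Example}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Hyp}[Teo]{Hypothesis}
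\numberwithin{equation}{section}

\begin{document}
\title{On rings of differentiable type and localization\\ in the Bernstein class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a regular algebra over a field $F$ of characteristic $0$. Suppose that its maximal ideals have height $n$ and residue fields algebraic over $F$, and that $\Der_F(R)$ is finitely generated, projective of rank $n$, and compatible with localization at maximal ideals. N\'u\~nez-Betancourt proved that $D(R,F)$ is a ring of differentiable type of weak global dimension $n$ whose Bernstein class is closed under localization at one element. We give a short proof that uses neither the Bernstein-Sato polynomial nor an extension of scalars to $F(s)$. Bernstein's inequality is read off from one commutator identity, and it yields both the global dimension and the finite generation of localizations. We also recover the application to local cohomology in mixed characteristic.
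\end{abstract}

\section{Introduction}

Let $I$ be an ideal in a commutative Noetherian ring $R$. The local cohomology modules $H^i_I(R)$ are seldom finitely generated, but over many regular rings they have only finitely many associated primes. Lyubeznik proved this with $D$-modules for regular local rings of equal characteristic $0$ \cite{Ly1}, and later for unramified regular local rings of mixed characteristic \cite{Ly2}. To reach ramified rings, N\'u\~nez-Betancourt extended work of Mebkhout and Narv\'aez-Macarro \cite{MeNa} and obtained the next two theorems \cite{NB}. The purpose of this note is to prove them in a simpler way.

\begin{Teo}\label{MainOne}
Let $F$ be a field of characteristic $0$ and let $R$ be a commutative Noetherian regular $F$-algebra such that:
\begin{itemize}
\item[\rm(1)] $R$ is equidimensional of dimension $n$, that is, all maximal ideals have height $n$;
\item[\rm(2)] $R/\fm$ is algebraic over $F$ for each maximal ideal $\fm$;
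\item[\rm(3)] $\Der_F(R)$ is finitely generated and projective of rank $n$, and $R_\fm\otimes_R\Der_F(R)=\Der_F(R_\fm)$ for each maximal ideal $\fm$.
\end{itemize}
Then $D=D(R,F)$ is a ring of differentiable type and $\wgd(D)=n$. If $M$ is in the left or right Bernstein class of $D$, then so is $M_f$ for every $f\in R$.
\end{Teo}

\begin{Teo}\label{MainTwo}
If $R$ is a regular local ring of mixed characteristic $p>0$, then each $H^i_I(R)$ has only finitely many associated primes that do not contain $p$.
\end{Teo}

Recent examples of Ma \cite{Ma} show that the restriction on the primes in Theorem \ref{MainTwo} cannot be removed.

The proof of Theorem \ref{MainOne} in \cite{NB} follows \cite{MeNa}; see also \cite[\S3.4]{AJN}. It starts from Bj\"ork's computation of the global dimension in the local case \cite{Bj2}. It then rebuilds the theory over $F(s)$, showing that $F(s)\otimes_FR$ is equidimensional and that $F(s)\otimes_FD$ has weak global dimension $n$. A finite length argument over this ring gives a Bernstein-Sato polynomial, which shows that $M_f$ is finitely generated. A further step bounds the dimension of $M_f$.

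We use none of these results. Apart from commutative algebra, we quote only the general properties of good filtrations in Proposition \ref{Filtered}. The idea is as follows. The module $M_f$ is the union of a chain of finitely generated submodules $M_k$. We find a $D[s]$-module of codimension at least $n$ whose fiber at $s=k$ maps onto $M_k$, and another of codimension at least $n+1$ whose fiber maps onto $M_k/M_{k+1}$. Almost all fibers satisfy the same bounds. Since a nonzero $D$-module has codimension at most $n$, the chain stops, and its last term is in the Bernstein class.

Several ingredients are borrowed. The module generated by $f^s$ is due to Bernstein \cite{Be}, and the drop in dimension from $N$ to $N/tN$ comes from Kashiwara's work on $b$-functions \cite{Ka1,Ka2}. Extending a module across $f=0$ by means of $\Ext^n$ is a standard device; see \cite[1.2.7]{MeNa} and \cite[\S3.1]{HTT}. Specialization at almost all values of $s$ appears in \cite[2.2.1]{MeNa}. It is also used by Raskin \cite{Ra}, who passes through $F(s)$ to bound the dimension of the finitely generated submodules of $M_f$ on a smooth variety. Our shortcut is to stay over $D[s]$, measure modules by codimension, and specialize $N/tN$ as well as $N$. For Bernstein's inequality we begin with an associated prime and a Noether normalization, as Ghahremani does for power series rings \cite{Gh}. We replace his Hilbert function estimate by a commutator identity, which is an elementary instance of the involutivity of characteristic varieties.

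In Section 2 we compute the graded ring and the weak global dimension of $D$. In Section 3 we treat localization and complete the proof of Theorem \ref{MainOne}. In Section 4 we deduce Theorem \ref{MainTwo}, for all Lyubeznik functors as in \cite{NB}.

\section{Rings of differentiable type}

\begin{Hyp}\label{H}
Unless otherwise stated, $F$ is a field of characteristic $0$ and $R$ is a commutative Noetherian regular $F$-algebra satisfying (1), (2) and (3) of Theorem \ref{MainOne}.
\end{Hyp}

We first recall the existence of local coordinates \cite[Theorem 99]{Mat}, together with its proof.

\begin{Lemma}\label{Coord}
Let $\fm\subset R$ be a maximal ideal and $x_1,\ldots,x_n$ a regular system of parameters of $R_\fm$. Write the completion of $R_\fm$ as $\widehat R=K[[x_1,\ldots,x_n]]$, with $K$ algebraic over $F$. Then the derivations $\partial_i=\partial/\partial x_i$ preserve $R_\fm$ and form a basis of $\Der_F(R_\fm)$.
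\end{Lemma}
\begin{proof}
Each $\delta\in\Der_F(R_\fm)$ extends continuously to $\widehat R$ and kills $K$, so $\delta=\sum\delta(x_i)\partial_i$. Thus $\Der_F(R_\fm)\subset\bigoplus R_\fm\partial_i$. The ranks agree, so there is a nonzero $a\in R_\fm$ such that every $a\partial_i$ preserves $R_\fm$. Then $a\partial_i(R_\fm)\subset R_\fm\cap a\widehat R=aR_\fm$, and we cancel $a$.
\end{proof}

The following example, from \cite{NB}, is needed only for Theorem \ref{MainTwo}. We verify it directly.

\begin{MainEx}
Let $\Lambda$ be a complete regular local ring of mixed characteristic $p$ and dimension $n+1$, with coefficient ring $V$. Then $R=\Lambda[1/p]$ satisfies Hypothesis \ref{H} over $F=V[1/p]$.
\end{MainEx}
\begin{proof}
By Cohen's theorem, $\Lambda=T/(g)$ with $T=V[[x_0,\ldots,x_n]]$. Let $\fm$ be a maximal ideal of $R$ and $Q$ its preimage in $T$. The local domain $T/Q$ becomes a field when the nonzero nonunit $p$ is inverted. Hence it has finitely many primes of height one, and so it has dimension one. This gives $\Ht\fm=n$. It also shows that $T/(Q^j,p)$ has finite length for all $j\geq1$. As $V$ is complete, $T/Q^j$ is spanned over $V$ by finitely many monomials. The case $j=1$ gives (2).

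Let $C$ be $R$, $R_\fm$ or $R/\fm$. Since $T=V[x_0,\ldots,x_n]+Q^j$ for all $j$, a $V$-derivation $T\to C$ that kills the $x_i$ has image in $\bigcap_j\fm^{j-1}C=0$. Therefore
\[
\Der_F(R,C)=\Big\{(c_0,\ldots,c_n)\in C^{n+1}:\ \sum c_i\,\partial g/\partial x_i=0\Big\}.
\]
By (2), $\Der_F(R,R/\fm)$ embeds in the dual of $\fm/\fm^2$, which has dimension $n$. So some $\partial g/\partial x_i$ is nonzero in $R/\fm$. As $\fm$ is arbitrary, $\Der_F(R)$ is the kernel of a surjection $R^{n+1}\to R$, and the case $C=R_\fm$ shows that it localizes to $\Der_F(R_\fm)$. This is (3).
\end{proof}

The ring $D=D(R,F)\subset\Hom_F(R,R)$ is the union of the modules $\Gamma^j$ of operators of order at most $j$. Here $\Gamma^{-1}=0$, and $\theta\in\Gamma^j$ if $[\theta,a]\in\Gamma^{j-1}$ for all $a\in R$. We write $S=\gr D$; this is a commutative graded ring with $S_0=R$.

For $\theta\in\Gamma^j$ and $a_1,\ldots,a_j\in R$, put
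\[
[\theta;a_1,\ldots,a_j]=[\cdots[[\theta,a_1],a_2],\ldots,a_j]\in R.
\]
This expression is symmetric in the $a_i$ and is an $F$-derivation in each of them. It vanishes identically if and only if $\theta\in\Gamma^{j-1}$. For derivations $\delta_1,\ldots,\delta_j$, the Leibniz rule gives
\begin{equation}\label{Perm}
[\delta_1\cdots\delta_j;a_1,\ldots,a_j]=\sum_{\pi}\delta_1(a_{\pi(1)})\cdots\delta_j(a_{\pi(j)}),
\end{equation}
where $\pi$ runs over all permutations.

\begin{Def}
A filtered ring is \emph{of differentiable type} if its graded ring is commutative, Noetherian, regular and of pure graded dimension. The last condition means that all maximal homogeneous ideals have the same height.
\end{Def}

\begin{Teo}[cf.\ \cite{Na,NB}]\label{Graded}
The natural map $\Sym_R\Der_F(R)\to S$ is an isomorphism. Hence $D$ is of differentiable type, and $S$ has dimension and pure graded dimension $2n$.
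\end{Teo}
\begin{proof}
Fix a maximal ideal $\fm$ and choose the $x_i$ of Lemma \ref{Coord} in $R$. By (3), the symmetric algebra localizes to $R_\fm[\xi_1,\ldots,\xi_n]$, where $\xi_i$ stands for $\partial_i$. Define
\[
\rho:(S_j)_\fm\to\bigoplus_{|\alpha|=j}R_\fm
\]
by taking as $\alpha$-component the iterated commutator in which $x_i$ occurs $\alpha_i$ times. Suppose that $\theta\in\Gamma^j$ and $\rho(\theta)=0$. An $F$-derivation $R\to R_\fm$ is determined by its values on the $x_i$, so every $[\theta;a_1,\ldots,a_j]$ lies in the kernel of $R\to R_\fm$. A single $b\notin\fm$ kills this kernel, and then $b\theta\in\Gamma^{j-1}$. Thus $\rho$ is injective. By \eqref{Perm}, it sends the image of $\xi^\alpha$ to $\alpha!$ times the $\alpha$-th basis vector. This proves that $S_\fm=R_\fm[\xi_1,\ldots,\xi_n]$ for every $\fm$, which is the first claim.

It follows that $S$ is a finitely generated $R$-algebra and is regular of dimension $2n$. Its maximal homogeneous ideals are the ideals $\fm\oplus S_+$, and these have height $2n$.
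\end{proof}

A filtration of a module $N$ over a filtered ring $A$ is \emph{good} if it is exhaustive and bounded below, and $\gr N$ is finitely generated over $\gr A$. Every finitely generated module has one. We use the following textbook facts, which hold in any characteristic.

\begin{Prop}[{\cite[Chapter 2]{Bj1}, \cite[Appendix D]{HTT}}]\label{Filtered}
Let $A=\bigcup_{j\geq0}A_j$ be a filtered ring such that $\gr A$ is commutative, Noetherian and regular of finite dimension. Let $N$ be a left or right $A$-module with a good filtration.
\begin{itemize}
\item[\rm(a)] $A$ is left and right Noetherian and has finite global dimension.
\item[\rm(b)] The support of $\gr N$, and the lengths of $\gr N$ at its minimal primes, do not depend on the filtration. For a submodule $N'$, the induced filtrations on $N'$ and $N/N'$ are good, and $\gr(N/N')=\gr N/\gr N'$.
\item[\rm(c)] $\Ext^i_A(N,A)$ has a good filtration whose graded module is a subquotient of $\Ext^i_{\gr A}(\gr N,\gr A)$.
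\end{itemize}
\end{Prop}

For such $A$ and $N$ we set
\[
\codim N=\inf\{\Ht\fp:\fp\in\Supp(\gr N)\},
\]
so that $\codim0=\infty$. By (b), the codimension does not decrease on passing to a submodule or a quotient. Since $\gr A$ is regular, $\Ext^i_{\gr A}(\gr N,\gr A)$ vanishes at primes of height less than $i$, and it is zero if $i<\codim N$. So (c) gives
\begin{equation}\label{ExtBounds}
\codim\Ext^i_A(N,A)\geq i,\qquad \Ext^i_A(N,A)=0\ \text{ for }i<\codim N.
\end{equation}

To prove Bernstein's inequality we need a form of the Jacobian criterion (cf.\ \cite[\S40]{Mat}). Let $P\subset R$ be a prime of height $h$, with residue field $\kappa$, and let $\fm\supset P$ be a maximal ideal. By prime avoidance, we can choose the $x_i$ of Lemma \ref{Coord} so that $x_{h+1},\ldots,x_n$ is a system of parameters of $R_\fm/PR_\fm$. For $g\in P$, let $dg\in\kappa^n$ be the class of $(\partial_1g,\ldots,\partial_ng)$. The map $d:P\to\kappa^n$ is $R$-linear. Let $W$ be the $\kappa$-span of its image; every vector in $W$ is then a scalar multiple of some $dg$.

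\begin{Lemma}\label{Jacobian}
With this notation, $\dim_\kappa W\geq h$.
\end{Lemma}
\begin{proof}
Otherwise a nonzero linear form in the first $h$ coordinates vanishes on $W$. So there is a derivation $\delta=c_1\partial_1+\cdots+c_h\partial_h$, with coefficients in $R$ and some $c_i\notin P$, such that $\delta(P)\subset PR_\fm$. It acts on the nonzero ring $C=\widehat R/P\widehat R$. This ring is finite over $T=K[[x_{h+1},\ldots,x_n]]$, and $\delta$ kills $T$. By flatness, $c_i$ is a nonzerodivisor on $C$.

If $\mu\in T[z]$ and $\mu(x_i)=0$ in $C$, then applying $\delta$ gives $c_i\mu'(x_i)=0$, so $\mu'(x_i)=0$. Start with a monic $\mu$ of degree $r$ and repeat this $r$ times. We get $r!=0$ in $C$, a contradiction.
\end{proof}

\begin{Prop}[Bernstein's inequality]\label{Inequality}
If $M\neq0$ is a finitely generated left or right $D$-module, then $\codim M\leq n$.
\end{Prop}
\begin{proof}
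Choose $u\in M$ whose annihilator in $R$ is a prime $P$, and keep the notation above. We may assume that $u$ generates $M$. Then $M=D/J$ for a one-sided ideal $J$ with $J\cap R=P$, and $\gr M=S/\gr J$.

Let $\theta\in J\cap\Gamma^j$ have class $\sigma\in S_j$, viewed as a form in $R_\fm[\xi_1,\ldots,\xi_n]$, and let $g\in P$. A one-sided ideal is closed under commutators, so $[\theta;g,\ldots,g]\in J\cap R=P$. By \eqref{Perm} and Theorem \ref{Graded},
\[
[\theta;g,\ldots,g]=j!\,\sigma(\partial_1g,\ldots,\partial_ng)\quad\text{in }R_\fm.
\]
Hence the image of $\sigma$ in $\kappa[\xi_1,\ldots,\xi_n]$ vanishes on $W$. Since $\kappa$ is infinite, the elements of $S$ with this property form a prime ideal of height $h+(n-\dim W)$. This prime contains $\gr J$, and its height is at most $n$ by Lemma \ref{Jacobian}.
\end{proof}

\begin{Prop}\label{GlobalDim}
We have $\wgd(D)=n$. If $M$ is a finitely generated $D$-module with $\codim M\geq n$, and $M^*=\Ext^n_D(M,D)$, then $M\cong\Ext^n_D(M^*,D)$.
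\end{Prop}
\begin{proof}
For any finitely generated $M$ and $i>n$, we have $\Ext^i_D(M,D)=0$ by \eqref{ExtBounds} and Proposition \ref{Inequality}. Since $M$ has finite projective dimension, it therefore has a resolution $P_\bullet$ of length at most $n$ by finitely generated projective modules.

If $\codim M\geq n$, then \eqref{ExtBounds} shows that $\Hom_D(P_\bullet,D)$ is a projective resolution of $M^*$. Dualizing again gives $M\cong\Ext^n_D(M^*,D)$. This applies to the nonzero module $M=R$, for which $\gr M=S/S_+$. So the global dimension is exactly $n$. It equals the weak global dimension because $D$ is Noetherian.
\end{proof}

\section{Specialization and the Bernstein class of $D$}

\begin{Def}
A finitely generated left or right $D$-module $M$ is in the \emph{Bernstein class} if $M=0$ or $\dim(\gr M)=\dim S-\wgd(D)$.
\end{Def}

Each minimal prime of $\gr M$ is homogeneous, so it lies in a maximal ideal of height $2n$ of the regular ring $S$. Hence $\dim(\gr M)=2n-\codim M$. By Propositions \ref{Inequality} and \ref{GlobalDim}, $M$ is in the Bernstein class if and only if $\codim M\geq n$. In particular, the class is closed under submodules, quotients and extensions.

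Let $A=D[s]$, where $s$ is a central variable of order zero. Then $\gr A=S[s]$, so Proposition \ref{Filtered} and \eqref{ExtBounds} apply to $A$.

\begin{Lemma}\label{Special}
Let $N$ be a finitely generated $A$-module with $\codim N\geq c$. For all but finitely many $k\in\ZZ$, the $D$-module $N/(s-k)N$ has codimension at least $c$.
\end{Lemma}
\begin{proof}
Each minimal prime of $\gr N$ contains $s-k$ for at most one integer $k$. Take any other $k$. The graded module of $N/(s-k)N$ is a quotient of $\gr N/(s-k)\gr N$. If $\fq\subset S$ is in its support, then $(\fq,s-k)\subset S[s]$ strictly contains a minimal prime of $\gr N$. Therefore $\Ht\fq+1=\Ht(\fq,s-k)\geq c+1$.
\end{proof}

Fix $f\in R$ and a left module $M=Du_1+\cdots+Du_r$ in the Bernstein class. Since $[f,-]$ is locally nilpotent, the two-sided Ore localization $D_f$ exists, and $M_f=D_f\otimes_DM$. Put $B=D_f[s]=A_f$. It is flat on both sides over $A$ and over $D$.

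An element $b\in B$ is determined by its values $b(k)\in D_f$ for $k\in\ZZ$. Let $\gamma(\theta)=f\theta f^{-1}$ for $\theta\in D_f$. As $\gamma-1$ lowers the order, $f^k\theta f^{-k}=\sum_i\binom ki(\gamma-1)^i\theta$ is a polynomial in $k\in\ZZ$. So there is an automorphism $\phi$ of $B$ given by
\[
\phi(b)(k)=f^k\,b(k)\,f^{-k}.
\]
Let $L$ be the $B$-module of all sequences $v=(v_k)_{k\in\ZZ}$ in $M_f$, with $(bv)_k=b(k)v_k$. For $u\in M$ and $a\in\ZZ$, we write $f^{s+a}u$ for the sequence $(f^{k+a}u)_k$.

\begin{Lemma}\label{Lattice}
For some $a\geq0$, the $A$-module $N=\sum_iA\,f^{s+a}u_i\subset L$ has codimension at least $n$.
\end{Lemma}
\begin{proof}
Write $B_\phi$ for the ring $B$ with the flat structure map $D\to B\xrightarrow{\phi}B$. For $\theta\in D$ we have $\phi(\theta)f^su=f^s(\theta u)$. Hence $b\otimes u\mapsto b\,f^su$ is a $B$-linear map $B_\phi\otimes_DM\to L$.

The right $B$-module $Y=M^*\otimes_DB_\phi$ is finitely generated. If $X$ is the $A$-span of a finite set of generators, then $Y=X\otimes_AB$. Put $E=\Ext^n_A(X,A)$. Proposition \ref{GlobalDim} and two applications of flat base change give isomorphisms of left $B$-modules
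\[
B_\phi\otimes_DM\cong B_\phi\otimes_D\Ext^n_D(M^*,D)\cong\Ext^n_B(Y,B)\cong B\otimes_AE=E_f.
\]
We obtain a $B$-linear map $E_f\to L$ whose image contains every $f^su_i$. For large $a$, the image of $E$ contains every $f^{s+a}u_i$. Then $N$ is a subquotient of $E$, and $\codim E\geq n$ by \eqref{ExtBounds}.
\end{proof}

\begin{Teo}\label{Localization}
The $D$-module $M_f$ is finitely generated and is in the Bernstein class.
\end{Teo}
\begin{proof}
For a finitely generated $A$-module $G$ of codimension at least $n$, let
\[
e(G)=\sum_{\Ht\fp=n}\length\,(\gr G)_\fp.
\]
By Proposition \ref{Filtered}(b), this finite number is well defined and additive in short exact sequences. It is zero exactly when $\codim G\geq n+1$.

Take $a$ and $N$ from Lemma \ref{Lattice}, and let $t:L\to L$ be the shift $(tv)_k=v_{k+1}$. It is bijective, and $t(b(s)v)=b(s+1)\,tv$. Thus $tN=\sum_iA\,f^{s+a+1}u_i$ is a submodule of $N$. The map $t$ carries a good filtration of $N$ to one of $tN$, and the two graded modules differ by the automorphism $s\mapsto s+1$ of $S[s]$. Therefore $e(tN)=e(N)$, and so
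\[
\codim(N/tN)\geq n+1.
\]

Let $M_k=\sum_iDf^{k+a}u_i\subset M_f$. Then $M_{k+1}\subset M_k$, and $\bigcup_kM_k=M_f$ because $D_f=\bigcup_kDf^k$. The projection $v\mapsto v_k$ is $D$-linear and kills $(s-k)L$. It maps $N$ onto $M_k$ and $tN$ onto $M_{k+1}$. Applying Lemma \ref{Special} to $N$ and to $N/tN$, we get
\[
\codim M_k\geq n\quad\text{and}\quad\codim(M_k/M_{k+1})\geq n+1\qquad\text{for all }k\ll0.
\]
By Proposition \ref{Inequality}, the second inequality forces $M_k=M_{k+1}$ for all $k\ll0$. Hence $M_f=M_k$ for such $k$, and the first inequality puts this module in the Bernstein class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainOne}]
For left modules, combine Theorem \ref{Graded}, Proposition \ref{GlobalDim} and Theorem \ref{Localization}. The results of Section 2 hold on both sides, so the argument of this section also applies to the opposite ring of $D$. This covers right modules.
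\end{proof}

\section{Local cohomology}

Closed subsets $Z'\subset Z$ of the spectrum of a Noetherian ring give a long exact sequence of functors
\begin{equation}\label{LES}
\cdots\to H^i_{Z'}\to H^i_Z\to H^i_{Z\setminus Z'}\to H^{i+1}_{Z'}\to\cdots.
\end{equation}

\begin{Def}[\cite{Ly1}]
A \emph{Lyubeznik functor} is a finite composition of functors, each of which is a term of a sequence \eqref{LES}, or the kernel, image or cokernel of one of its maps.
\end{Def}

Choose equations $f_1,\ldots,f_j$ for $Z$ and extend them to equations $f_1,\ldots,f_\ell$ for $Z'$. On a module $M$, the sequence \eqref{LES} comes from the surjection of \v Cech complexes
\[
\check C(f_1,\ldots,f_\ell;M)\to\check C(f_1,\ldots,f_j;M)
\]
and its kernel. All terms of these complexes are finite direct sums of localizations $M_f$. In particular, Lyubeznik functors commute with flat base change.

\begin{Teo}\label{AssFinite}
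Let $R$ satisfy Hypothesis \ref{H}, let $M$ be in the left Bernstein class, and let $\cT$ be a Lyubeznik functor. Then $\cT(M)$ is in the Bernstein class and $\Ass_R\cT(M)$ is finite. This applies to $M=R$.
\end{Teo}
\begin{proof}
By Theorem \ref{Localization}, the complexes above consist of modules in the Bernstein class and $D$-linear maps. The class is closed under subquotients, so it contains $G=\cT(M)$. Choose a good filtration on $G$. Then $\Ass_RG\subset\Ass_R(\gr G)$. The $S$-module $\gr G$ has a finite filtration with quotients $S/\fp$, where $\fp$ is prime, and $\Ass_R(S/\fp)=\{\fp\cap R\}$. Hence $\Ass_RG$ is finite.
\end{proof}

\begin{Cor}\label{Mixed}
Let $\Lambda$ be a regular local ring of mixed characteristic $p>0$, and let $\cT$ be a Lyubeznik functor. Only finitely many associated primes of $\cT(\Lambda)$ do not contain $p$.
\end{Cor}
\begin{proof}
The ring $R=\widehat\Lambda[1/p]$ is flat over $\Lambda$. By the Main Example and Theorem \ref{AssFinite}, $G=R\otimes_\Lambda\cT(\Lambda)$ has finitely many associated primes. Let $P$ be an associated prime of $\cT(\Lambda)$ with $p\notin P$. Then $R/PR$ embeds in $G$. By faithful flatness of completion, $R/PR$ is nonzero and torsion-free over $\Lambda/P$, so its associated primes contract to $P$. Thus $P$ is the contraction of a member of the finite set $\Ass_RG$.
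\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTwo}]
Take $\cT=H^i_I$ in Corollary \ref{Mixed}.
\end{proof}

\end{document}
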